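\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\wG}{\widehat{G}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\osc}{\mathsf{osc}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\qed}{\hfill $\Box$\vspace{3mm}}

\title{Oscillation in non-separable topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hjorth's oscillation theorem holds for isometry groups of metric spaces of any density,
provided that fewer than $\aleph_\omega$ orbits of pairs suffice to approximate all pairs.
No non-trivial Roelcke precompact group, whatever its weight, is oscillation stable,
and neither is any non-trivial group that is Roelcke $\aleph_n$-narrow for some~$n$.
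\end{abstract}


\section{Overview}
    \label{s:overview}

The completion $\wG$ of a topological group $G$ in its left uniformity is a monoid,
and every bounded left uniformly continuous function $f$ on $G$ extends to $\wG$.
The function $f$ is \emph{oscillation stable} iff for every $\varepsilon>0$ and every
right ideal $I$ of $\wG$ there is a right ideal $J\subseteq I$ such that
\[
\osc(f,J) := \sup_J f - \inf_J f < \varepsilon .
\]
The group $G$ is \emph{oscillation stable} iff all such functions are.
For the automorphism group of a homogeneous structure this is an infinite Ramsey property:
Each uniformly continuous colouring of finite tuples of one type
is nearly constant on a copy of the whole structure.

Kechris, Pestov and Todorcevic~\cite{KPT} introduced the notion and asked
whether a non-trivial oscillation stable group exists.
Hjorth~\cite{Hjorth} showed that no Polish group is an example,
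and Melleray~\cite{Melleray} simplified the proof.
The question for general groups is recorded as open in~\cite[\S8]{Zucker}.
The known proofs enumerate a dense subset of an orbit in order type $\omega$
and depend on having passed only finitely many of its points at each stage.

Here we give a negative answer for a class of groups in which
neither the weight nor the character is restricted.
A group is not oscillation stable if it carries a non-zero continuous length function
that collapses to zero once a suitable set of fewer than $\aleph_\omega$ elements
is given length zero (Theorem~\ref{th:main}).
This covers all non-trivial Roelcke precompact groups.
Among them are Uspenskij's isometry groups of non-separable Urysohn spaces~\cite{Uspenskij},
which are minimal and topologically simple and so
have no non-trivial continuous homomorphism into a Polish group.
The result also extends Hjorth's theorem, in its original form about functions of pairs,
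to non-separable spaces (Corollary~\ref{cor:pairs}).
The proof does not use that theorem.

The question is not settled here for all groups.
Section~\ref{s:variations} describes what an example would have to look like.


\section{Preliminaries}
    \label{s:prel}

Topological groups are Hausdorff, and $e$ denotes the identity element.
The following is standard; see also~\cite{KPT} and~\cite{Pestov}.

\begin{fact}[Chapter~10 in~\cite{RD}]
    \label{fact:monoid}
For every topological group $G$, the multiplication of $G$ extends to
an associative and jointly continuous multiplication on $\wG$.
\end{fact}

By an \emph{ideal} we mean a non-empty set $I\subseteq\wG$ such that $I\wG\subseteq I$.
Then $Ig=I$ for every $g\in G$.
For $j\in\wG$ the set $j\wG$ is an ideal in which $jG$ is dense.

A \emph{length function} on $G$ is a bounded function $\ell\colon G\to[0,\infty)$ such that
\[
\ell(e)=0, \qquad \ell(x^{-1})=\ell(x), \qquad \ell(xy)\leq\ell(x)+\ell(y)
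\]
for $x,y\in G$.
Put $\diam(\ell):=\sup_G \ell$.
The supremum of a uniformly bounded non-empty family of length functions is a length function,
and so is the infimum of a decreasing chain of them.
A length function dominated by a continuous one is continuous,
and the zero set of a continuous length function is a closed subgroup.
Every non-trivial topological group has a non-zero continuous length function.

When $\ell$ is continuous, the left-invariant pseudometric $d_\ell(x,y):=\ell(x^{-1}y)$
extends continuously to $\wG$, and we write $\ell(z):=d_\ell(e,z)$ for $z\in\wG$.
By Fact~\ref{fact:monoid},
\begin{equation}
    \label{eq:invariance}
d_\ell(jz,jz')=d_\ell(z,z') \quad\text{ for all } j,z,z'\in\wG .
\end{equation}
In particular $d_\ell(j,jx)=\ell(x)$ for $j\in\wG$ and $x\in G$.

Call a continuous length function $\ell$ \emph{stable} iff, for every $g\in G$,
every bounded function $f\colon\wG\to\real$ that satisfies
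\begin{equation}
    \label{eq:pairs}
\abs{f(z)-f(z')}\leq\max\{\, d_\ell(z,z'),\, d_\ell(zg,z'g)\,\}
\quad\text{ for all } z,z'\in\wG
\end{equation}
is oscillation stable.
On $G$, the right-hand side of~(\ref{eq:pairs}) is a continuous left-invariant pseudometric.
Hence on an oscillation stable group all continuous length functions are stable.

We need two properties of stable length functions.
The first limits how far the diameter can fall at the end of a chain.
Its proof adapts the familiar device of colouring the layers of a filtration
of a discrete group alternately.

\begin{theorem}
    \label{th:chain}
Let $\ell$ be a stable length function on $G$, $\lambda$ a limit ordinal,
and $(\ell_\alpha)_{\alpha<\lambda}$ a decreasing family of length functions
such that $\ell_\alpha\leq\ell$ and $\diam(\ell_\alpha)\geq C$ for all $\alpha$.
Then $\diam(\inf_\alpha \ell_\alpha)\geq C/3$.
\end{theorem}

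\noindent
\textbf{Proof}.
Put $r:=\diam(\inf_\alpha \ell_\alpha)$ and suppose that $3r<C$.
Choose $\eta>0$ so that $\gamma:=C-3r-4\eta>0$.
Let $\kappa$ be the cofinality of $\lambda$.
For every $h\in G$ we have $\ell_\alpha(h)<r+\eta$ for all large $\alpha$.
We can therefore choose by recursion a strictly increasing cofinal sequence
$(\alpha(\xi))_{\xi<\kappa}$ in $\lambda$ and elements $h_\xi\in G$ such that
\[
\ell_{\alpha(\xi)}(h_\xi)>C-\eta
\quad\text{ and }\quad
\ell_{\alpha(\xi+1)}(h_\xi)<r+\eta .
\]
Define
\[
Z_\xi:=\{\, z\in\wG \mid \ell_{\alpha(\xi)}(z)\geq C-r-2\eta
\;\text{ and }\; \ell_{\alpha(\xi+1)}(z)\leq 2r+2\eta \,\} .
\]
Then $h_\xi\in Z_\xi$.
If $\xi<\zeta$, $z\in Z_\xi$ and $z'\in Z_\zeta$ then
$\ell_{\alpha(\zeta)}(z)\leq 2r+2\eta$, and so
\[
d_\ell(z,z')\geq \ell_{\alpha(\zeta)}(z')-\ell_{\alpha(\zeta)}(z)\geq\gamma .
\]
Let $E$ be the union of the sets $Z_\xi$ with $\xi$ even, and put
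$f(z):=\min\{\gamma,d_\ell(z,E)\}$.
This function satisfies~(\ref{eq:pairs}) with $g=e$.
It equals $0$ on $Z_\xi$ for even $\xi$, and $\gamma$ on $Z_\xi$ for odd $\xi$.

Now take any ideal $I$ and $j\in I$.
Choose $x\in G$ with $d_\ell(j,x)<\eta/2$.
For all large $\alpha$ we have $\ell_\alpha(x)<r+\eta/2$, hence $\ell_\alpha(j)<r+\eta$.
By~(\ref{eq:invariance}) for $\ell_\alpha$ and the triangle inequality,
\[
\abs{\ell_\alpha(jh)-\ell_\alpha(h)}\leq\ell_\alpha(j) \quad\text{ for all } h\in G .
\]
Therefore $jh_\xi\in I\cap Z_\xi$ for all large $\xi<\kappa$.
It follows that $\osc(f,I)=\gamma$ for every ideal $I$,
contrary to the stability of $\ell$.
\qed

The second property is that a finite set can be made as short as we wish
while the diameter stays above a fixed bound.

\begin{theorem}
    \label{th:finite}
For every non-zero stable length function $\ell$ on $G$ there is $c>0$
with the following property:
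For every finite $F\subseteq G$ and every $\eta>0$
there is a length function $m\leq\ell$ such that $m\leq\eta$ on $F$ and $\diam(m)\geq c$.
\end{theorem}

The proof takes three lemmas.
It compares two points by the order in which a well-ordering of $G$ approaches them.
The idea goes back to Sierpi\'nski's colouring of pairs, and it is used
with a countable enumeration in~\cite{Hjorth} and~\cite{Melleray}.
Following the approach at all radii simultaneously
is familiar from Pelant's work on uniform covers.

For the rest of this section fix a non-zero stable $\ell$,
and write $d:=d_\ell$ and $R:=\diam(\ell)$.
Enumerate $G$ as $\{g_\xi\mid\xi<\theta\}$ for some ordinal $\theta$.
For $z,z'\in\wG$ put $a_0(z):=R$ and
\begin{align*}
a_\beta(z) &:= \inf_{\xi<\beta} d(z,g_\xi) \quad\text{ for } 0<\beta\leq\theta, \\
\delta(z,z') &:= \sup_{\beta\leq\theta}\, \abs{a_\beta(z)-a_\beta(z')} .
\end{align*}
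The functions $a_\beta$ take values in $[0,R]$ and decrease with $\beta$.
We have $a_\theta=0$, and $a_\alpha=\inf_{\beta<\alpha}a_\beta$ for limit $\alpha$.
Each $a_\beta$ is 1-Lipschitz for $d$, so $\delta$ is a pseudometric and $\delta\leq d$.

\begin{lemma}
    \label{lemma:point}
For every $x\in G$, every ideal contains an ideal $J$ such that
$d(z,x)\geq R/3$ for all $z\in J$.
\end{lemma}

\noindent
\textbf{Proof}.
Inside the given ideal take an ideal $J$ on which the function $d(\cdot,x)$
has oscillation less than $R/12$.
Take $j\in J$, and $h\in G$ with $\ell(h)>5R/6$.
As $d(j,jh)=\ell(h)$, one of the points $j,jh\in J$ is at distance more than $5R/12$ from $x$.
So every point of $J$ is at distance more than $R/3$ from $x$.
\qed

\begin{lemma}
    \label{lemma:spread}
There are an ideal $I$ and $c>0$ such that every ideal $J\subseteq I$
has $\delta$-diameter at least $c$.
\end{lemma}

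\noindent
\textbf{Proof}.
For an ideal $I$ and $0<t<R/3$, let $\alpha(I,t)$ be the least $\beta\leq\theta$
for which there is no ideal $J\subseteq I$ with $a_\beta\geq t$ on $J$.
It exists because $a_\theta=0$, and it is positive because $a_0=R$.
Choose $I$ and $t$ so that $\alpha:=\alpha(I,t)$ is as small as possible,
and fix $s$ with $t<s<R/3$.
By minimality, $\alpha(J,s)\geq\alpha$ for every ideal $J$. This means that
\begin{equation}
    \label{eq:avoid}
\text{for each $\beta<\alpha$, every ideal contains an ideal on which $a_\beta\geq s$.}
\end{equation}

The ordinal $\alpha$ is a limit.
For suppose that $\alpha=\beta+1$.
By~(\ref{eq:avoid}) and Lemma~\ref{lemma:point},
$I$ contains an ideal on which both $a_\beta\geq s$ and $d(\cdot,g_\beta)\geq R/3$.
On that ideal $a_\alpha\geq s>t$, contrary to the definition of $\alpha(I,t)$.

Let $J\subseteq I$ be an ideal.
By the definition of $\alpha(I,t)$ there is $z\in J$ with $a_\alpha(z)<t$,
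and then $a_\beta(z)<t$ for some $\beta<\alpha$.
By~(\ref{eq:avoid}) there is $z'\in J$ with $a_\beta(z')\geq s$.
Thus $\delta(z,z')>s-t$, and $c:=s-t$ is as required.
\qed

\begin{lemma}
    \label{lemma:tie}
For every $g\in G$ and $\eta>0$, every ideal contains an ideal $J$
such that $\delta(z,zg)\leq\eta$ for all $z\in J$.
\end{lemma}

\noindent
\textbf{Proof}.
For $r>0$ define
\[
u_r(z):=\sup_{\beta\leq\theta}\,\min\{\, r-a_\beta(z),\; a_\beta(zg)-r \,\},
\qquad z\in\wG .
\]
The function $u_r$ is bounded and satisfies~(\ref{eq:pairs}), so it is oscillation stable.

Every ideal contains a point at which $u_r\leq 0$.
To see this, let $\varphi(z)$ be the least $\beta$ with $a_\beta(z)<r$.
If $u_r(z)>0$ then $a_\beta(z)<r<a_\beta(zg)$ for some $\beta$,
and therefore $\varphi(z)\leq\beta<\varphi(zg)$.
If $u_r$ were positive on an ideal containing $j$,
we would get an infinite decreasing sequence of ordinals
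\[
\varphi(j)>\varphi(jg^{-1})>\varphi(jg^{-2})>\cdots .
\]

Consequently $u_r<\eta/3$ on every ideal on which $u_r$ has oscillation less than $\eta/3$.
Shrinking the given ideal finitely many times, we obtain an ideal $J_0$ on which
$u_r<\eta/3$ for all those $r\in(0,R]$ that are integer multiples of $\eta/3$.
Then
\begin{equation}
    \label{eq:oneside}
a_\beta(zg)-a_\beta(z)<\eta \quad\text{ for all } z\in J_0 \text{ and } \beta\leq\theta .
\end{equation}
Indeed, otherwise the interval $[a_\beta(z)+\eta/3,\,a_\beta(zg)-\eta/3]$ would contain
one of those numbers $r$, and we would have $u_r(z)\geq\eta/3$.

The same argument for $g^{-1}$ gives an ideal $J\subseteq J_0$ such that
$a_\beta(zg^{-1})-a_\beta(z)<\eta$ for all $z\in J$ and all $\beta$.
Substituting $zg$ for $z$ yields $a_\beta(z)-a_\beta(zg)<\eta$ on $J$.
Together with~(\ref{eq:oneside}), that proves the lemma.
\qed

\noindent
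\textbf{Proof of Theorem~\ref{th:finite}}.
Take $I$ and $c$ from Lemma~\ref{lemma:spread}.
Given $F$ and $\eta$, apply Lemma~\ref{lemma:tie} once for each element of $F$ to get
an ideal $J\subseteq I$ such that $\delta(z,zg)\leq\eta$ for all $z\in J$ and $g\in F$.
Define
\[
m(x):=\sup_{z\in J}\,\delta(z,zx), \qquad x\in G .
\]
Since $Jx=J$ for all $x\in G$, the function $m$ is symmetric and subadditive.
We have $m\leq\ell$ because $\delta(z,zx)\leq d(z,zx)=\ell(x)$,
and $m\leq\eta$ on $F$ by the choice of $J$.

Take $j\in J$.
The ideal $j\wG\subseteq I$ has $\delta$-diameter at least $c$,
and so does its dense subset $jG$.
As $\delta(jx,jy)\leq m(x^{-1}y)$ for $x,y\in G$, we conclude that $\diam(m)\geq c$.
\qed


\section{Collapsing length functions}
    \label{s:collapse}

For a continuous length function $\ell$ on $G$ and a set $H\subseteq G$,
let $\ell_H$ be the largest length function that is dominated by $\ell$ and vanishes on $H$.
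It is continuous, it decreases as $H$ grows, and
\begin{equation}
    \label{eq:roelcke}
\ell_H(uhv)\leq\ell(u)+\ell(v) \quad\text{ for } u,v\in G \text{ and } h\in H .
\end{equation}
For an infinite cardinal $\kappa$ put
\[
D_\ell(\kappa):=\inf\,\{\,\diam(\ell_H) \mid H\subseteq G,\; \abs{H}<\kappa\,\} .
\]

The two theorems of section~\ref{s:prel} combine to give the main result.

\begin{theorem}
    \label{th:main}
Let $\ell$ be a non-zero stable length function on a topological group $G$.
Then
\[
D_\ell(\aleph_0)>0
\quad\text{ and }\quad
D_\ell(\kappa^+)\geq D_\ell(\kappa)/3 \;\text{ for every infinite cardinal } \kappa .
\]
In particular, $\ell_H\neq 0$ whenever $\abs{H}<\aleph_\omega$.
\end{theorem}

\noindent
\textbf{Proof}.
Let $c$ be the constant of Theorem~\ref{th:finite}, and let $F\subseteq G$ be finite.
For $k<\omega$ let $m_k$ be the largest length function such that
$m_k\leq\ell$ and $m_k\leq 2^{-k}$ on $F$.
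The sequence $(m_k)_k$ is decreasing, and $\diam(m_k)\geq c$ for all $k$.
Its infimum vanishes on $F$ and is thus dominated by $\ell_F$.
By Theorem~\ref{th:chain}, $\diam(\ell_F)\geq c/3$.
Hence $D_\ell(\aleph_0)\geq c/3$.

Next let $\kappa$ be infinite and $\abs{H}\leq\kappa$.
Write $H$ as the union of an increasing chain $(H_\alpha)_{\alpha<\kappa}$
of sets of cardinality less than $\kappa$.
The length functions $\ell_{H_\alpha}$ decrease,
and each has diameter at least $D_\ell(\kappa)$.
Their infimum vanishes on $H$ and is thus dominated by $\ell_H$.
By Theorem~\ref{th:chain}, $\diam(\ell_H)\geq D_\ell(\kappa)/3$.

By induction, $D_\ell(\aleph_n)\geq 3^{-n}D_\ell(\aleph_0)>0$ for every $n<\omega$.
\qed

The first corollary is the extension of Hjorth's theorem.
That theorem is the case of a separable space $M$,
where $P$ may be any countable dense set of pairs from a non-trivial orbit.

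\begin{corollary}
    \label{cor:pairs}
Let $G$ be a group of isometries of a complete metric space $(M,\rho)$,
and let $x\in M$ be a point not fixed by $G$.
Assume that there is a set $P\subseteq Gx\times Gx$ with $\abs{P}<\aleph_\omega$
whose $G$-orbit is dense in $Gx\times Gx$.
Then there are $y\in Gx$ and a Lipschitz function $\Phi$
from the closure of the orbit $O:=\{(kx,ky)\mid k\in G\}$ to $[0,1]$ such that,
for every pointwise limit $\sigma\colon M\to M$ of elements of $G$,
the function $\Phi$ takes both values $0$ and $1$ on $\sigma(O)$.
\end{corollary}

\noindent
\textbf{Proof}.
Give $G$ the topology of pointwise convergence,
and put $\ell(g):=\min\{1,\rho(x,gx)\}$.
This is a non-zero continuous length function.
We may assume that $P=\{(x,hx)\mid h\in H\}$ where $H\subseteq G$ and $\abs{H}<\aleph_\omega$.
For $g\in G$ and $\eta>0$ there are $k\in G$ and $h\in H$ such that
$\rho(kx,x)<\eta$ and $\rho(khx,gx)<\eta$.
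Then $g=khv$ with $\ell(k)<\eta$ and $\ell(v)<\eta$.
By~(\ref{eq:roelcke}) we have $\ell_H=0$, and by Theorem~\ref{th:main} $\ell$ is not stable.

So there are $g\in G$, a bounded function $f$ satisfying~(\ref{eq:pairs}),
an ideal $I$ and $\varepsilon>0$ such that $\osc(f,J)\geq\varepsilon$
for all ideals $J\subseteq I$.
Choose an ideal $I_1\subseteq I$ for which $\sup_{I_1}f$ is within less than $\varepsilon/4$
of the infimum of such suprema.
Then choose an ideal $I_2\subseteq I_1$ for which $\inf_{I_2}f$ is within
less than $\varepsilon/4$ of the supremum of such infima.
Put
\[
a:=\inf_{I_2}f+\varepsilon/4, \qquad b:=\sup_{I_2}f-\varepsilon/4 .
\]
Then $a<b$, and on every ideal contained in $I_2$ the function $f$
takes a value below $a$ and a value above $b$.

Fix $j_0\in I_2$ and a Lipschitz function $\psi\colon\real\to[0,1]$
that is $0$ on $(-\infty,a]$ and $1$ on $[b,\infty)$.
Put $y:=gx$ and $\Phi(kx,ky):=\psi(f(j_0k))$ for $k\in G$.
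By~(\ref{eq:invariance}) and~(\ref{eq:pairs}), $\Phi$ is well defined and Lipschitz on $O$,
so it extends to the closure of $O$.

A net in $G$ that converges pointwise to $\sigma$ is Cauchy in the left uniformity.
If $j\in\wG$ is its limit then $\Phi(\sigma kx,\sigma ky)=\psi(f(j_0jk))$ for all $k\in G$.
The set $j_0jG$ is dense in the ideal $j_0j\wG\subseteq I_2$,
and therefore both $0$ and $1$ are attained.
\qed

Some groups are excluded without any bound on cardinals.

\begin{corollary}
    \label{cor:open}
An oscillation stable group has no proper open subgroup.
\end{corollary}

\noindent
\textbf{Proof}.
Let $L$ be a proper open subgroup of an oscillation stable group $G$,
and $\ell$ the indicator function of $G\setminus L$.
Then $\ell$ is a non-zero stable length function, and $\ell_H$ is the indicator function of
the complement of the subgroup generated by $L\cup H$.
Let $\kappa$ be the least cardinality of a set $H$ with $\ell_H=0$.
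By Theorem~\ref{th:main}, $\kappa$ is infinite.
But then $D_\ell(\kappa)=1$ and $D_\ell(\kappa^+)=0$, which contradicts the same theorem.
\qed

Let $\tau$ be an infinite cardinal.
A set $S\subseteq G$ is \emph{Roelcke $\tau$-narrow} iff for every neighbourhood $V$ of $e$
there is $H\subseteq G$ such that $\abs{H}\leq\tau$ and $S\subseteq VHV$.
It is \emph{Roelcke precompact} iff $H$ can always be taken finite.

\begin{corollary}
    \label{cor:groups}
Let $G$ be a non-trivial topological group and $\tau<\aleph_\omega$ an infinite cardinal.
Each of the following conditions implies that $G$ is not oscillation stable:
\begin{enumerate}
\item[(i)]
Some Roelcke $\tau$-narrow subset of $G$ generates a dense subgroup.
\item[(ii)]
Some neighbourhood of $e$ is Roelcke $\tau$-narrow.
\item[(iii)]
There is an integer $k\geq 1$ such that for every neighbourhood $V$ of $e$
we have $G=(VH)^k$ for some $H\subseteq G$ with $\abs{H}\leq\tau$.
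\end{enumerate}
\end{corollary}

\noindent
\textbf{Proof}.
Suppose that $G$ is oscillation stable, and take a non-zero continuous length function $\ell$.
It is stable. Put $V_n:=\{x\in G\mid\ell(x)<2^{-n}\}$.

In case (i), let $S$ be the given set.
Choose sets $H_n$ of cardinality at most $\tau$ with $S\subseteq V_nH_nV_n$,
and let $H:=\bigcup_n H_n$.
By~(\ref{eq:roelcke}), $\ell_H$ vanishes on $S$.
Its zero set is a closed subgroup, so $\ell_H=0$, contrary to Theorem~\ref{th:main}.
Case (ii) reduces to (i), because by Corollary~\ref{cor:open}
every neighbourhood of $e$ generates $G$.
In case (iii), choose $H_n$ of cardinality at most $\tau$ with $G=(V_nH_n)^k$,
and let $H:=\bigcup_n H_n$.
Then $\ell_H\leq k2^{-n}$ for all $n$, and we get the same contradiction.
\qed

Condition (i) holds for all Roelcke precompact groups,
and for all groups generated by $\tau$ Roelcke precompact subgroups.
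It also holds when $\tau$ translates of each neighbourhood of $e$ cover $G$,
and hence for separable groups, Lindel\"of groups and groups of countable cellularity.


\section{Variations and open problems}
    \label{s:variations}

Theorem~\ref{th:main} also says something about groups outside the scope of
Corollary~\ref{cor:groups}.
Let $\ell$ be a non-zero continuous length function on an oscillation stable group $G$.
Put $\varepsilon:=D_\ell(\aleph_0)/3$ and
$W_n:=\{x\in G\mid\ell(x)<3^{-n}\varepsilon\}$.
If $G=W_nHW_n$ then
\[
\diam(\ell_H)\leq 2\cdot 3^{-n}\varepsilon<D_\ell(\aleph_n),
\]
and so $\abs{H}\geq\aleph_n$.
Thus the Roelcke covering numbers of $\ell$ must pass through the alephs
at a definite rate as the scale tends to zero.

The function $D_\ell$ is restricted at all cardinals, not only below $\aleph_\omega$.
It is non-increasing, and it vanishes at $\abs{G}^+$.
Let $\kappa$ be the least infinite cardinal with $D_\ell(\kappa)=0$.
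By Theorem~\ref{th:main}, $\kappa$ is an uncountable limit cardinal.
So there are cardinals $\kappa_n<\kappa$ with $D_\ell(\kappa_n)<2^{-n}$,
and their supremum is $\kappa$ by minimality.
Hence $\kappa$ has countable cofinality, and $D_\ell$ takes infinitely many values.

What remains of the question in~\cite{KPT} is therefore the case of groups on which
\emph{every} non-zero continuous length function collapses gradually,
through infinitely many cardinals and by a factor of at most $3$ at each of them.
The argument stops at $\aleph_\omega$ because Theorem~\ref{th:chain} may lose that factor
each time it is applied.
This suggests a question that involves no Ramsey theory:
Is there a non-trivial topological group on which all non-zero continuous length functions $\ell$
satisfy $D_\ell(\aleph_0)>0$ and $D_\ell(\kappa^+)\geq D_\ell(\kappa)/3$
for all infinite $\kappa$?
If there is none, then by Theorem~\ref{th:main}
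the trivial group is the only oscillation stable group.

One may also ask whether the bound on $\abs{P}$ in Corollary~\ref{cor:pairs} can be dropped.
That too would settle the problem in full,
since every topological group is a group of isometries of a complete metric space
with the topology of pointwise convergence.


\end{document}
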